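\documentclass[11pt]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ep}{\varepsilon}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\step}[1]{\par\medskip\noindent\underline{Step #1}\ }
\allowdisplaybreaks

\title[Vanishing viscosity and singular shocks]{The vanishing viscosity limit for the Keyfitz--Kranzer system with arbitrary Riemann data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We prove that the solutions of the Keyfitz--Kranzer system with constant viscosity converge, for every Riemann datum, to the solution proposed by Keyfitz and Kranzer. For large compressive data this solution contains a singular shock, which carries a growing Dirac mass. There is no restriction on the size of the data and no preparation of the data. The result covers all singular shocks down to zero Rankine--Hugoniot deficit, singular shocks with an attached rarefaction, and large classical shocks. We assume neither $L^\infty$ bounds nor traces. We show that the front which bounds an undisturbed state is, when it matters for the estimates, either a Lax shock or a sink for both characteristic families. We then use a relative entropy functional whose endpoints are optimized.
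\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

We consider the viscous Riemann problem
\begin{equation}\label{system}
\begin{cases}
\partial_t u+\partial_x(u^2-v)=\ep\,\partial_x^2u,\\
\partial_t v+\partial_x g(u)=\ep\,\partial_x^2v,\qquad g(u)=\tfrac13u^3-u,\\
(u,v)(0,x)=U_L\ \text{ for }x<0,\qquad (u,v)(0,x)=U_R\ \text{ for }x>0.
\end{cases}
\end{equation}
The unknown is $U=(u,v)$, the flux is $f=(f_1,f_2)=(u^2-v,g(u))$, and the solution is denoted by $U^\ep$. For $\ep=0$ this is the system of Keyfitz and Kranzer \cite{KK89,KK90,KK95}. It is strictly hyperbolic and genuinely nonlinear, with characteristic speeds $\lambda_1=u-1$ and $\lambda_2=u+1$. We write
\[
\theta=v-\tfrac12u^2,\qquad y=\theta-u,\qquad z=\theta+u.
\]
The Riemann invariant $y$ is constant across 1-rarefactions, and $z$ is constant across 2-rarefactions.

For a jump from $U_-$ to $U_+$ with speed $\sigma$, the first Rankine--Hugoniot condition reads
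\begin{equation}\label{RH}
\theta_--\tfrac12(u_--\sigma)^2=\theta_+-\tfrac12(u_+-\sigma)^2 .
\end{equation}
When \eqref{RH} holds, the \emph{deficit} in the second condition is
\begin{equation}\label{deficit}
\beta=\big(f_2(U_-)-\sigma v_-\big)-\big(f_2(U_+)-\sigma v_+\big)=g(u_--\sigma)-g(u_+-\sigma).
\end{equation}
A jump satisfying \eqref{RH} is a \emph{Lax 1-shock} if $\beta=0$, $u_--\sigma>1$ and $|u_+-\sigma|<1$. Lax 2-shocks are the mirror images of Lax 1-shocks under $(x,u)\mapsto(-x,-u)$. The Hugoniot locus of every state is compact, and many Riemann problems cannot be solved with shocks and rarefactions. Keyfitz and Kranzer therefore introduced \emph{singular shocks}. These are jumps which satisfy \eqref{RH} and
\[
\lambda_2(U_+)\le\sigma\le\lambda_1(U_-),\qquad \beta\ge0 .
\]
The deficit is stored in a Dirac mass in $v$. They showed \cite{KK90,KK95} that any two states $U_L,U_R$ are joined by one of the following patterns, or by its mirror image. Rarefactions may have zero strength.
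\begin{itemize}
\item[(RR)] A 1-rarefaction followed by a 2-rarefaction.
\item[(SR)] A Lax 1-shock followed by a 2-rarefaction.
\item[(SS)] A Lax 1-shock followed by a Lax 2-shock, with speeds $\sigma_1<\sigma_2$.
\item[($\delta$)] One singular shock, with $\lambda_2(U_R)<\sigma<\lambda_1(U_L)$.
\item[($\delta$R)] A singular shock with $\sigma=\lambda_2(U_+)$, followed by a 2-rarefaction.
\end{itemize}
We denote by $\bar U=(\bar u,\bar v)$ the corresponding bounded function of $x/t$, without the Dirac mass.

A singular shock with $\beta>0$ is not a weak solution. Its meaning rests on the expectation that it is the limit of viscous solutions. In this paper we prove that it is.

Earlier work on this question has mostly concerned the Dafermos regularization, in which $\ep\partial_x^2$ is replaced by $\ep t\partial_x^2$ and the problem becomes an ODE in $x/t$. Keyfitz and Kranzer constructed approximate solutions. For the pattern ($\delta$) with $\beta>0$, Schecter \cite{Sch} constructed exact Dafermos profiles, and Hsu \cite{Hsu} proved that they converge weakly. Sever \cite{Sev02,Sev07} studied the viscous structure of singular shocks for a class of systems, and Sanders and Sever \cite{SS} studied the viscous problem numerically. See \cite{Key} for a survey. For the parabolic problem \eqref{system}, the theorem of Bianchini and Bressan \cite{BB} gives convergence when $|U_L-U_R|$ is small. We know of no published convergence theorem for \eqref{system} when $\beta>0$.

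Our method is a form of the relative entropy method \cite{Daf,DiP}. From the theory of shifts of Leger and Vasseur \cite{LV}, Kang and Vasseur \cite{KV} and Krupa \cite{Kru} we take the following technique. One lets the solution determine the speed of a front, computes the entropy flux through the front along the shock curve, and balances it against terms which are linear in the speed. Those works assume that the solution is bounded and has strong traces. Here $U^\ep$ is unbounded, and the entropy does not control the cubic flux $g(u)$.

We deal with this in three ways. First, we apply the maximum principle to primitives of the conserved quantities, in the spirit of the Hamilton--Jacobi approach to scalar laws \cite{DOW}. At a point of contact the state is confined to a compact set. Second, we prove the trace property that we need. This follows the blow-up method of Vasseur \cite{Vas}, and uses a half-plane Liouville lemma. For bounded solutions of $2\times2$ systems such a lemma is due to Talamini \cite{Tal}; we need a version in which the state may be infinite. Third, we maximize the entropy functional over the endpoints of the interval of integration. At a maximizing endpoint, the states for which the entropy estimate fails cannot occur.

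\begin{theorem}[Main theorem -- vanishing viscosity for all Riemann data]\label{main}
Let $U_L,U_R\in\R^2$. For every $\ep>0$ the problem \eqref{system} has a unique solution which is bounded on bounded time intervals. It is global, and smooth for $t>0$. As $\ep\to0$,
\[
u^\ep\to\bar u\quad\text{in }L^p_{\mathrm{loc}}([0,\infty)\times\R),\qquad 1\le p<2 .
\]
If $\bar U$ contains no singular shock, then $v^\ep\to\bar v$ in $L^1_{\mathrm{loc}}([0,\infty)\times\R)$. If $\bar U$ contains a singular shock with speed $\sigma$ and deficit $\beta$, then $v^\ep\to\bar v$ in $L^1_{\mathrm{loc}}$ off the line $x=\sigma t$, and for every $t>0$
\[
v^\ep(t,\cdot)\rightharpoonup\bar v(t,\cdot)+\beta t\,\delta_{\sigma t}
\]
in the sense of Radon measures.
\end{theorem}

\begin{remark}\hfill
\begin{itemize}
\item The whole family converges, not only a subsequence.
\item Since $U^\ep(t,x)=U^1(t/\ep,x/\ep)$, the theorem also describes the large-time behavior at fixed viscosity.
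\item We obtain no rate of convergence and no description of the inner layer. The proof does not use the existence or the stability of a viscous profile.
\end{itemize}
\end{remark}

The paper is organized as follows. Section \ref{structure} records the structure of the system, and Section \ref{technical} contains technical lemmas. In Section \ref{fronts} we construct the fronts and their traces. In Section \ref{flux} we estimate the entropy flux at a front. Section \ref{proof} proves the main theorem.

\section{Structure of the system}\label{structure}

\subsection*{Symmetries}
The equations are invariant under the mirror map, which exchanges $y$ and $z$. They are also invariant under the changes of frame $(u,\theta)(t,x)\mapsto(u-c,\theta+k)(t,x+ct)$. Dilations of $(t,x)$ only change $\ep$.

\subsection*{The invariant region}
Smooth solutions satisfy
\begin{equation}\label{yz}
y_t+\lambda_2y_x=\ep y_{xx}+\ep u_x^2,\qquad z_t+\lambda_1z_x=\ep z_{xx}+\ep u_x^2 .
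\end{equation}
Hence $U^\ep$ takes its values in
\[
\VV=\{y\ge\min(y_L,y_R),\ z\ge\min(z_L,z_R)\}.
\]
On $\VV$ we have $\theta\ge|u|-C$. In particular, the sublevel sets of $v$ in $\VV$ are compact.

\subsection*{Entropies}
For $|\mu|<1$ put
\[
a=\frac1{1-\mu^2},\qquad \eta_\mu=e^{-a(\theta-\mu u)},\qquad q_\mu=(u+\mu)\eta_\mu .
\]
A direct computation gives
\begin{equation}\label{entropy}
\partial_t\eta_\mu+\partial_xq_\mu=\ep\partial_x^2\eta_\mu-\Xi_\mu,\qquad
\Xi_\mu=\ep a^2\eta_\mu\,(u_x^2+\theta_x^2-2\mu u_x\theta_x)\ge0 .
\end{equation}
The product of $\eta_\mu$ with any polynomial in $U$ is bounded on $\VV$ and tends to zero at infinity. We extend such functions by zero to the one-point compactification $\VV\cup\{\infty\}$. By \eqref{entropy}, $\Xi_\mu$ is bounded in $L^1_{\rm loc}$, uniformly for $\ep\le1$. We write $\rho=\eta_0=e^{-\theta}$.

Up to a constant factor, the entropy $\rho$ relative to $U_L$ and its flux are
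\begin{gather*}
H=e^{\theta_L-\theta}-1+\theta-\theta_L+\tfrac12(u-u_L)^2,\\
J=u_LH+(u-u_L)(e^{\theta_L-\theta}-1)+\tfrac13(u-u_L)^3 .
\end{gather*}
They satisfy $H_t+J_x\le\ep H_{xx}$. On $\VV$ we have $|U-U_L|\le C(H+\sqrt H)$, the ratio $J/H$ is locally bounded, and
\begin{equation}\label{sonic}
\liminf_{U\to U_L}J/H\ge\lambda_1(U_L).
\end{equation}
For large $v$ we have $H=v+O(\sqrt v)$ and $J=u^3/3+O(v)$. Since $\frac34v+u^4/(3v)\ge u^2$, it follows that
\begin{equation}\label{coercive}
v-u^2+(u+k)\frac JH\ge\frac v8-C_K\qquad\text{for }U\in\VV\setminus\{U_L\},\ |k|\le K .
\end{equation}

\subsection*{States behind a front}
The equation $g(w)=g(r)$ means that $w=r$ or $r^2+rw+w^2=3$. For $1\le r\le2$ let $W(r)$ be the root of the second equation in $[-1,1]$. With $\ell=r-W(r)\in[0,3]$,
\begin{equation}\label{param}
r=c+\ell/2,\qquad W(r)=c-\ell/2,\qquad c=\sqrt{1-\ell^2/12}.
\end{equation}
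As $\ell$ increases, $r$ increases while $c$ and $W$ decrease. For $|m|<1$ define $L_m\in(1,2)$ by $W(L_m)=m$. Note that $L_m+m\le2$ and $L_{-m}=L_m+m$. Across a Lax 1-shock with $u_+-\sigma=m$, the invariant $z$ decreases, and $y$ increases by
\[
\Delta_m=(L_m-m)\big(1-\tfrac12(L_m+m)\big).
\]
This is a decreasing function of $m$.

\begin{definition}\label{admissible}
Let $\sigma\le\lambda_1(U_L)$. A state $U$ is \emph{admissible for the speed $\sigma$} if $(U_L,U,\sigma)$ satisfies \eqref{RH} and, with $r=u_L-\sigma$ and $w=u-\sigma$, one of the following holds:
\begin{itemize}
\item $1\le r<2$ and $w=W(r)$ (a \emph{Lax state});
\item $w\le-1$ (an \emph{absorbing state}).
\end{itemize}
\end{definition}
An admissible state has $u<u_L$, except when $U=U_L$ and $\sigma=\lambda_1(U_L)$.

\section{Technical lemmas}\label{technical}

For a constant state $P$ put $(F_P,V_P)=xP-tf(P)$. We write $F_L$ for $F_{U_L}$, and so on. Define
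\[
(F^\ep,V^\ep)=(F_L,V_L)+\int_{-\infty}^x(U^\ep-U_L),\qquad E^\ep=\int_{-\infty}^xH(U^\ep),
\]
and $(\bar F,\bar V)=x\bar U-tf(\bar U)$. Then
\begin{equation}\label{primitives}
F^\ep_t=\ep F^\ep_{xx}+v-u^2,\qquad V^\ep_t=\ep V^\ep_{xx}-g(u),\qquad E^\ep_t\le\ep E^\ep_{xx}-J .
\end{equation}
We often omit the superscript $\ep$ on the state. The function $\bar F$ is Lipschitz, and $\bar V$ jumps by $\beta t$ across a singular shock. From now on $\ep\le1$.

\begin{lemma}\label{basic}\hfill
\begin{itemize}
\item[(a)] Let $\psi$ be $K$-Lipschitz. If one of the inequalities $F^\ep\ge\psi$, $V^\ep\ge\psi$, $V^\ep\le\psi$, $E^\ep\le\psi$ holds on $\R$ at time $t_1$, then it holds at time $t>t_1$ up to an error $C_K(t-t_1+\ep)$.
\item[(b)] There is $\Lambda$ such that $(F^\ep,V^\ep,E^\ep)\to(F_L,V_L,0)$ locally uniformly in $\{x<-\Lambda t\}$, and $(F^\ep,V^\ep)\to(F_R,V_R)$ locally uniformly in $\{x>\Lambda t\}$.
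\item[(c)] The functions $V^\ep$ and $E^\ep$ are locally bounded, $(u^\ep)^2+|v^\ep|$ is locally bounded in $L^\infty_tL^1_x$, and $F^\ep$ is precompact in $C_{\rm loc}$. If $V^\ep$ converges in $L^1_{\rm loc}$ to a Lipschitz function on an open subset of $\{t>0\}$, then it converges locally uniformly there.
\end{itemize}
\end{lemma}
\begin{proof}
(a) Mollify $\psi$ at scale $\ep$, so that $\ep|\psi''|\le CK$. Add a small multiple of $\sqrt{1+x^2}$ to prevent contact at infinity. At a point of contact $u$, $v$ or $H$, respectively, is bounded by $K+1$. In the first case $v-u^2\ge-C_K$. In the other cases $U^\ep$ lies in a compact set. Now use \eqref{primitives}.

(b) Let $p=H(U_R)$ and $\Lambda=1+\sup\{|J|/H:0<H\le p+1\}$. The same comparison gives
\[
E^\ep\le p\sqrt\ep\,\log\big(1+e^{(x+\Lambda t)/\sqrt\ep}\big).
\]
Moreover $\int_{-\infty}^x|U^\ep-U_L|\le CE^\ep(t,x)+C\sum_{j\ge0}E^\ep(t,x-j)^{1/2}$. This proves the first claim, and the second is its mirror image.

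(c) The bounds follow from (a) with $t_1=0$ and from $u^2\le2v+C$. Thus $F^\ep$ is locally bounded in $L^\infty_tH^1_x$ and $F^\ep_t$ is locally bounded in $L^\infty_tW^{-1,1}_x$, which gives precompactness. For the last claim, let $V$ be the limit and fix $(t_0,x_0)$. The function $V^\ep+Cx$ is monotone in $x$. So along a subsequence $V^\ep(t_1,\cdot)$ converges uniformly near $x_0$ for almost every $t_1<t_0$ close to $t_0$. The functions $V(t_1,x_0)\pm(K|x-x_0|+o(1))$ then enclose $V^\ep(t_1,\cdot)$ on $\R$, with $K$ independent of $t_1$. Apply (a) and let $t_1\to t_0$.
\end{proof}

\begin{lemma}\label{local}
Locally uniformly in $\{t>0\}$, as $\ep\to0$,
\[
y^\ep\ge\min\big(y_L,\ z_R+2-2x/t\big)-o(1),\qquad z^\ep\ge\min\big(z_R,\ y_L+2+2x/t\big)-o(1).
\]
\end{lemma}
The proof is in Section \ref{applocal}.

The pairs $(\eta_\mu,q_\mu)$ are the weak entropy pairs of isothermal gas dynamics, with density $\rho$ and velocity $u$. On $\VV$ we have $\rho\le C$ and $|u|\le C+|\log\rho|$. The compactness theorem of Huang and Wang therefore applies.

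\begin{lemma}[\cite{HW}; see also {\cite[Theorem 2.2]{CHW}}]\label{compact}
Let $U_n$ be measurable maps from an open subset of $\R^2$ into $\VV\cup\{\infty\}$. Assume that $\partial_t\eta_\mu(U_n)+\partial_xq_\mu(U_n)$ is precompact in $H^{-1}_{\rm loc}$ for each $|\mu|<1$. Then a subsequence of $(\rho_n,\rho_nu_n)$ converges almost everywhere. Equivalently, a subsequence of $U_n$ converges almost everywhere in $\VV\cup\{\infty\}$.
\end{lemma}
The proof in \cite{HW} is a pointwise reduction of the Young measure, so the statement is local. By \eqref{entropy} and Murat's lemma, it applies to $U^\ep$ and to rescalings of any limit of $U^\ep$.

The next lemma allows the primitives to appear in test functions.

\begin{lemma}\label{weights}
Let $\phi=\phi(t,x,F^\ep,V^\ep)$, where $\phi$ is bounded with bounded first and second derivatives. In the sense of distributions,
\begin{align*}
\partial_t(\phi\eta_\mu)+\partial_x(\phi q_\mu)=-\phi\,\Xi_\mu&+\eta_\mu\big[\phi_t-f_1\phi_F-f_2\phi_V+(u+\mu)(\phi_x+u\phi_F+v\phi_V)\big]\\
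&+O\big(\sqrt\ep\,\|\nabla\phi\|_\infty+\ep\|\phi\|_{C^2}\big).
\end{align*}
\end{lemma}
\begin{proof}
Put $N=(0,1,u,v)$. By \eqref{entropy} and \eqref{primitives}, the remainder is
\[
\ep\partial_x^2(\phi\eta_\mu)-2\ep(\partial_x\eta_\mu)\,\nabla\phi\cdot N-\ep\eta_\mu\nabla^2\phi(N,N).
\]
Use $\ep|\partial_x\eta_\mu|^2\le C\eta_\mu\Xi_\mu$ and $\eta_\mu|N|^2\le C$.
\end{proof}

A bounded field $B=(B_1,B_2)$ on the half-plane $\{x>0\}$, $t\in\R$, is said to be \emph{divergence free with flux $c\in\R$} if
\begin{equation}\label{halfflux}
\iint_{x>0}(B_1\varphi_t+B_2\varphi_x)=-c\int\varphi(t,0)\,dt\qquad\text{for all }\varphi\in C_c^\infty(\R^2).
\end{equation}

\begin{lemma}[Half-plane Liouville lemma]\label{liouville}
Let $U:\{x>0\}\to\VV\cup\{\infty\}$ be measurable. Assume that $(\eta_\mu,q_\mu)(U)$ is divergence free with flux $c_\mu$ for a dense set of $\mu$. Then there are $t_n\in\R$, $r_n>0$ and $U_+\in\VV\cup\{\infty\}$ such that $U(t_n+r_nt,r_nx)\to U_+$ locally in measure, and $c_\mu=q_\mu(U_+)$.
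\end{lemma}
The proof is in Section \ref{appliouville}.

\subsection*{The limit}
It suffices to prove Theorem \ref{main} along a subsequence of an arbitrary sequence $\ep\to0$. We fix a subsequence along which $U^\ep\to U$ almost everywhere in $\VV\cup\{\infty\}$, $F^\ep\to F$ locally uniformly, and $V^\ep\rightharpoonup V$ weakly-$*$. Then $\Xi_\mu$ converges weakly to a measure $\mathfrak m_\mu\ge0$. We only use a countable dense set of $\mu$, containing the value chosen in Section \ref{proof}. By \eqref{entropy} and Helly's theorem, we may assume that $\int_x^{x'}\eta_\mu(U^\ep)$ converges for every $t$. We denote the limit by $\int_x^{x'}\eta_\mu(t)$. It satisfies
\begin{equation}\label{onesided}
\int_x^{x'}\eta_\mu(t)\le\int_x^{x'}\eta_\mu(t_1)+C(t-t_1)\qquad(t>t_1),
\end{equation}
and the same holds for $U^\ep$ up to $o(1)$. In the limit, $\int_x^{x'}u$ always means $F(t,x')-F(t,x)$.

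\section{Construction of the fronts}\label{fronts}

Assume that $U_L\ne U_R$. Let $E^*(t,x)$ be the upper limit of $E^\ep(t',x')$ as $\ep\to0$ and $(t',x')\to(t,x)$. It is nondecreasing in $x$. Define the \emph{left front} by
\[
h_1(t)=\inf\{x+\lambda_1(U_L)(t-\tau):\ 0\le\tau\le t,\ E^*(\tau,x)>0\}.
\]
The \emph{right front} $h_2$ is defined by mirror symmetry. In this section we prove the next two propositions. Their mirror images hold for $h_2$.

\begin{proposition}\label{front}
The fronts are continuous, $h_1(0)=h_2(0)=0$, $h_1\le h_2$, and $h_1(t)-\lambda_1(U_L)t$ is nonincreasing. In $\{x<h_1(t)\}$ we have $U^\ep\to U_L$ in $L^1_{\rm loc}$ and $(F^\ep,V^\ep)\to(F_L,V_L)$ locally uniformly. If $\psi$ is $K$-Lipschitz and $t>t_1$, then
\begin{equation}\label{persist}
F(t_1,\cdot)\ge\psi\text{ on }[h_1(t_1),\infty)\ \Longrightarrow\ F(t,\cdot)\ge\psi-C_K(t-t_1)\text{ on }[h_1(t),\infty).
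\end{equation}
\end{proposition}

\begin{proposition}[Traces]\label{trace}
Let $K\ge1$, and let $\TT$ be a measurable set of times at which
\begin{equation}\label{slope}
F(t,x)-F(t,h_1(t))\ge-K(x-h_1(t))\qquad\text{for }0\le x-h_1(t)\le1/K .
\end{equation}
Let $\chi\ge0$ be smooth, equal to $1$ on $(-\infty,x_1]$, and zero for large $x$. For almost every $t_0\in\TT$, the speed $\sigma=\dot h_1(t_0)$ exists, and there is a state $U_+\in\VV$, admissible for $\sigma$, with the following properties.
\begin{itemize}
\item[(i)] If $h_1(t_0)<x_1$, then at $t=t_0$
\[
\frac{d}{dt}\Big(\int_{h_1(t)}^\infty\chi\eta_\mu-\int_0^t\!\!\int\chi'q_\mu\Big)\le q_\mu(U_+)-\sigma\eta_\mu(U_+).
\]
\item[(ii)] Let $\Psi$ be a linear combination of $1$, $u$ and $\eta_\mu$. If $\int_{h_1(t)}^x\Psi\ge0$ for all $t\in\TT$ and $0\le x-h_1(t)\le1/K$, then $\Psi(U_+)\ge0$.
\end{itemize}
\end{proposition}

Both proofs use the following lemma. It also holds along any further subsequence, with $E^*$ computed along that subsequence.

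\begin{lemma}\label{gate}
Let $t_\ep\to t_1$ and $\limsup E^\ep(t_\ep,x_1)\le E_0$. Let $\psi$ be $K$-Lipschitz, with $\psi\le F(t_1,\cdot)$ on $[x_1,\infty)$. Then $F(t,x)\ge\psi(x)-C_K(t-t_1)$ wherever $t>t_1$ and $E^*(t,x)>E_0$.
\end{lemma}
\begin{proof}
Replace $\psi$ by $\min(\psi,N-K'|x|)$, where $K'=K+|u_L|+|u_R|+1$ and $N$ is large, and mollify it at scale $\ep$. Put
\[
\Phi=F^\ep-\psi+C_K(t-t_\ep)+\gamma(E^\ep),\qquad\gamma(E)=e^{(E_0+\delta-E)/\delta^2}.
\]
If $\delta$ is small, then $\Phi(t_\ep,\cdot)\ge-o(1)$, because $\gamma(E^\ep)$ is large for $x\le x_1$.

On a bounded time interval, a negative spatial minimum of $\Phi$ lies in a bounded set independent of $\ep$. There $|\gamma'(E^\ep)|$ is bounded below, and $u-\psi'=|\gamma'|H$. This confines $U^\ep$ to a compact set. By \eqref{primitives},
\[
\Phi_t\ge v-u^2+|\gamma'|J+\ep\psi''-\ep\gamma''H^2+C_K .
\]
Here $|\gamma'|J=(u-\psi')J/H$ if $H>0$, and $J=0$ otherwise. By \eqref{coercive}, the right side is positive for small $\ep$ if $C_K$ is large, depending only on $K$ and the data. So $\Phi\ge-o(1)$. Let $\ep\to0$, then $\delta\to0$, then $N\to\infty$.
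\end{proof}

\subsection{Proof of Proposition \ref{front}}
By Lemma \ref{basic}(b), $h_1$ is finite and $h_1(0)=0$. The monotonicity is clear from the definition.

To prove \eqref{persist}, take $x>h_1(t)$ and follow the line of speed $\lambda_1(U_L)$ backward from $(t,x)$. If it meets the closure of $\{E^*>0\}$ at some time in $(t_1,t]$, let $\tau$ be the last such time. Otherwise let $\tau=t_1$. In the second case the line is to the right of $h_1$ at time $t_1$, since $E^*$ is monotone in $x$. In both cases $F\ge\psi-C_K(\tau-t_1)$ at the point of the line with time $\tau$, by Lemma \ref{gate} or by assumption. On the rest of the line $E^*=0$, so $F=F_L$. This gives \eqref{persist}, with a larger $C_K$.

For large $K$, apply \eqref{persist} to $\psi(x)=\inf_{\zeta\ge h_1(t_1)}(F(t_1,\zeta)+K|x-\zeta|)$. It gives
\[
K\big(h_1(t_1)-h_1(t)\big)\le C+C_K(t-t_1),
\]
with $C$ locally uniform and independent of $K$. So $h_1$ is continuous. The convergence in $\{x<h_1\}$ follows from $E^*=0$ and Lemma \ref{basic}(b). Since $U_L\ne U_R$, it implies $h_1\le h_2$. \qed

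\subsection{Proof of Proposition \ref{trace}}
\step1 \emph{Blow-up.}
The function $h_1$ has locally bounded variation. By Lusin approximation we may assume that $\TT$ is bounded and that $h_1=h$ on $\TT$, with $h\in C^1$. After increasing $K$, the inequality in \eqref{slope} holds for all $x\ge h_1(t)$.

The bounded divergence-measure field $(\eta_\mu,q_\mu)(U)$ has a normal trace $c_\mu\in L^\infty$ on the right side of $h$ \cite{CF}. It represents $q_\mu-\dot h\eta_\mu$. Almost every $t_0\in\TT$ is a density point of $\TT$, a point of differentiability of $h_1$, a Lebesgue point of each $c_\mu$, and satisfies
\[
\mathfrak m_\mu\big(\{|t-t_0|<r,\ 0<x-h(t)<r\}\big)=o(r).
\]
The last property holds because the time marginal of $\mathfrak m_\mu$ restricted to $\{0<x-h<\delta\}$ decreases to zero with $\delta$. At such a time $h_1-h=o(|t-t_0|)$. So for almost every $t_0$ the derivative in (i) exists and is at most $c_\mu(t_0)$.

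Choose the frame in which $\sigma=0$; then $u_L\ge1$. By Lemma \ref{compact}, a sequence of rescalings of $U$ around $(t_0,h(t_0))$ converges on $\{x>0\}$. The limit satisfies the hypothesis of Lemma \ref{liouville}, with fluxes $c_\mu(t_0)$. A diagonal argument gives rescalings with centers $(t_n,h(t_0))$ and scales $r_n\to0$ such that, in the rescaled variables:
\begin{itemize}
\item $h$ and $h_1$ tend to $0$ locally uniformly, $\TT$ tends to full measure locally, and the restriction of $\mathfrak m_\mu$ to $\{x>h\}$ tends to $0$;
\item $U\to U_L$ on $\{x<0\}$ and $U\to U_+\in\VV\cup\{\infty\}$ on $\{x>0\}$, locally in measure, and $c_\mu(t_0)=q_\mu(U_+)$.
\end{itemize}
We work in these variables, and divide $F-F_L$, $V-V_L$ and $E$ by $r_n$. The symbol $o(1)$ refers to the limit $\ep\to0$ followed by $n\to\infty$. Apply \eqref{persist}, starting from a time of $\TT$ just before $t$. With a new constant $K\ge1$, this gives
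\begin{equation}\label{lower}
F-F_L\ge-Kx_+-o(1)\qquad\text{for all $x$, locally uniformly in }t.
\end{equation}

\step2 \emph{The state $U_+$ is finite.}
Suppose that $U_+=\infty$. Let $\chi_0$ be a cutoff equal to $1$ for $x\le3$ and to $0$ for $x\ge4$. On $[0,3]\times[-3,3]$ put
\begin{gather*}
P=\int_x^\infty\chi_0\rho^\ep-\int_0^t\!\!\int\chi_0'\rho^\ep u^\ep,\qquad \gamma(E)=Ne^{-\delta E/N},\\
\Phi=F^\ep-F_L+(K+1)x-AP+\gamma(E^\ep).
\end{gather*}
Then $P_t\le\ep P_{xx}+\rho u+O(\ep)$. The function $P$ is bounded, and by \eqref{onesided} it is $o(1)$ uniformly for $x\ge0$.

Put $k=K+1-u_L$. At an interior spatial minimum of $\Phi$ we have $u+k+A\rho=|\gamma'|H$. For fixed $n$ this confines $U^\ep$ to a compact set, as in Lemma \ref{gate}. Hence
\[
\Phi_t\ge v-u^2-A\rho u+|\gamma'|J+f_1(U_L)-O(\ep).
\]
If $A\rho\le1$, then $v\ge\log A$, and by \eqref{coercive} the right side is at least $v/8-|u|-C$. If $A\rho>1$, then $U^\ep$ lies in a compact set determined by $A$. For $\delta$ small we then have $|u+A\rho|\le|k|+1$ and $|\gamma'J|\le1$, while
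\[
v-u^2-A\rho u=\log A-\log(A\rho)+\tfrac12(A\rho)^2-\tfrac12(u+A\rho)^2\ge\log A-C .
\]
So $\Phi_t\ge1$ at such minima, if we choose $A$ large and then $\delta$ small.

Now take $N$ large. Since $E^\ep\to0$ to the left of $h_1$, \eqref{lower} gives $\Phi\ge-o(1)$ at $t=0$ and $\Phi\ge3-o(1)$ at $x=\pm3$. Therefore $\Phi\ge t-o(1)$.

On the other hand, $H(U^\ep)\to\infty$ in measure on $\{x>0\}$. So there are $t\in(2,3)$ and $x=o(1)$ with $\gamma(E^\ep(t,x))=1$. At this point $F^\ep-F_L=o(1)$, by the Cauchy--Schwarz inequality and $(u-u_L)^2\le2H$. Thus $\Phi\le1+o(1)$ there, which is a contradiction.

\step3 \emph{The first jump condition.}
Take $\mu$ with $\lambda=u_++\mu\ne0$, and put
\[
\kappa=u_+-u_L-\big(f_1(U_+)-f_1(U_L)\big)/\lambda .
\]
Let $\Theta:\R\to[0,1]$ be smooth, zero near $0$, and equal to $1$ outside a small neighborhood of $0$. Let $\ep\to0$ in Lemma \ref{weights}. By approximation, the resulting identity holds for
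\[
\phi=\Theta\big(F-F_L-\kappa(x-h(t))\big).
\]
Restrict it to $\{x>h\}$. The weight $\phi$ is continuous, so the boundary term is $\phi c_\mu$, and this vanishes at the times in $\TT$. The term $\phi\,\mathfrak m_\mu$ tends to zero. The remaining source is
\[
\Theta'\eta_\mu\big[f_1(U_L)-f_1(U)+\kappa\dot h+(u+\mu)(u-u_L-\kappa)\big],
\]
which tends to zero in $L^1_{\rm loc}$ by the choice of $\kappa$.

Hence any weak limit of $\phi\mathbf 1_{x>h}$ solves $w_t+\lambda w_x=0$ on $\R^2$ and vanishes for $x<0$. It is therefore zero. So $F-F_L\to\kappa x$ in measure on $\{x>0\}$. The limit cannot depend on $\mu$, so $f_1(U_+)=f_1(U_L)$ and $\kappa=u_+-u_L$. This proves \eqref{RH} and (ii). If $u_+\le-1$, then $U_+$ is absorbing and the proof is complete.

\step4 \emph{The second jump condition.}
Assume that $u_+>-1$, and take $\mu$ with $\lambda=u_++\mu>0$. Put
\[
\kappa=v_+-v_L-\big(f_2(U_+)-f_2(U_L)\big)/\lambda,\qquad \phi=\Theta(V^\ep-V_L-\kappa x_+),
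\]
with $x_+$ mollified at scale $\sqrt\ep$. Choose any $\ep=\ep_n$ tending to zero fast enough. Apply Lemma \ref{weights} on the whole plane, and drop $-\phi\,\Xi_\mu\le0$. On $\{x<0\}$ the weight is eventually zero, locally. On $\{x>0\}$ the source tends to zero as before.

So a weak limit $w\ge0$ of $\phi$ satisfies $w_t+\lambda w_x\le0$ and vanishes for $x<0$. Since $\lambda>0$, it is zero. As in Step 3, we conclude that $f_2(U_+)=f_2(U_L)$ and $V^\ep-V_L\to(v_+-v_L)x_+$ in measure. Thus $U_+$ is a Lax state, or else $U_+=U_L$.

\step5 \emph{If $U_+=U_L$, then $\sigma=\lambda_1(U_L)$.}
In this case Steps 3 and 4 show that $E^\ep=o(1)$ locally in measure. We first make this uniform in time.

Fix $0<E_0\le1$ and a large number $B$. For large $n$ and all small $\ep$ there is $t_\ep\in(-2,-1)$ with $E^\ep(t_\ep,B)\le E_0$. Suppose that $E^*>2E_0$ somewhere in $[0,1]\times(-\infty,B/4]$. Along a subsequence, $t_\ep\to t_1$, and there are points where $E^\ep=2E_0$ which converge to some $(t,x)\in[0,1]\times[-1,B/4]$. By Cauchy--Schwarz, $|F-F_L|\le\sqrt{B+4}$ at $(t,x)$. By \eqref{lower}, Lemma \ref{gate} applies with $x_1=B$ and
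\[
\psi(x)=F_L(t_1,x)-Kx-1+2K(B-x)_+ .
\]
It gives $F-F_L\ge KB-C$ at $(t,x)$, with $C$ independent of $B$. This is a contradiction for large $B$. Hence $E^*\to0$ locally uniformly on $[0,1]\times\R$ as $n\to\infty$.

Put $\lambda=\lambda_1(U_L)\ge0$ and fix a small $\delta>0$. By \eqref{sonic} there is $p>0$ such that $J\ge(\lambda-\delta)H$ whenever $H\le p$. For large $n$, compare $E^\ep$ on $[0,1]\times[-1,\lambda+1]$ with
\[
p\,\big(x+\delta-(\lambda-\delta)t\big)_+ ,
\]
mollified at scale $\sqrt\ep$. We find that $E^*=0$ for $x\le-\delta+(\lambda-\delta)t$ and $0\le t\le1$. So $h_1(1)\ge\min(h_1(0)+\lambda,\lambda-2\delta)$. Since $h_1\to0$ and $\delta$ is arbitrary, $\lambda=0=\sigma$. \qed

\section{Entropy flux at a front}\label{flux}

In this section $u_L=L>1$ and $\theta_L=L^2/2$. The reference state $M$ has $u_M=m\in(-1,1)$ and $\theta_M=m^2/2$. Put $d=L_m-m$ and $X=\eta_\mu/\eta_\mu(M)$. We allow two types of parameters:
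\begin{itemize}
\item[(T1)] $0\le\mu\le m$, $\ L=L_m$, $\ \alpha=1/(1+\mu)$, and $\VV_0=\R^2$;
\item[(T2)] $\mu=m\le0$, $\ L\ge L_m$, $\ \alpha=ad-1/d$, and $\VV_0=\{z\ge z_M-\Delta_{-m}\}$.
\end{itemize}
In both cases define $p$ by
\begin{equation}\label{tangent}
\alpha d-p=ad(L_m-\mu)-1,
\end{equation}
and put
\[
\Psi(U)=X+\alpha(u-m)-p,\qquad R(U,\sigma)=(u+\mu)X-(m+\mu)+\alpha f_1(U)-\sigma\Psi(U).
\]
Thus $R$ is the flux of the entropy $\Psi$ through a curve of speed $\sigma$.

\begin{proposition}\label{barrier}\hfill
\begin{itemize}
\item[(a)] We have $|p|\le1$ and $\alpha\ge1/(1+\mu)$. In type {\rm(T2)}, $p=0$.
\item[(b)] If $\Psi(U)=0$, and either $U\in\VV_0$ or $X\le1$, then $R(U,\sigma)\le0$.
\item[(c)] If $U\in\VV_0$ is admissible for $\sigma$ and $\Psi(U)\ge0$, then $R(U,\sigma)\le0$.
\end{itemize}
\end{proposition}

\begin{proof}
Put $s=u-m$, $b=-f_1=\theta-u^2/2$ and $\varpi=\alpha/a$. Then
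\begin{equation}\label{logX}
\log X=-a\big(b+(m-\mu)s+\tfrac12s^2\big).
\end{equation}

\step1 \emph{Proof of {\rm(a)}.}
In type (T1), $p=1-ad(L-1)\le1$. Since $L+m\le2$ and $0\le\mu\le m$, we have $d(L-1)\le2(1-m)^2\le2(1-\mu^2)$. So $p\ge-1$.

In type (T2), $p=0$ by \eqref{tangent}. Here $d\ge L_m\ge\sqrt3$, so $d(L_m-1)>1\ge1-m^2$. This says that $\varpi\ge1-m$, that is, $\alpha\ge1/(1+m)$.

\step2 \emph{In type {\rm(T2)},}
\begin{equation}\label{cold}
U\in\VV_0\ \text{ and }\ \Psi(U)\ge0\quad\Longrightarrow\quad\alpha s\ge-1 .
\end{equation}
We have $\Delta_{-m}=(L_m+2m)(1-L_m/2)$. The identity $g(L_m)=g(m)$ can be written as $(2-L_m)(1+L_m)^2=(2-m)(1+m)^2$. Both $\varpi$ and $L_m+2m$ are at most $1+L_m$, and $2-m\le2(1-m)$. Hence $\varpi\Delta_{-m}\le(1+m)^2(1-m)$. On $\VV_0$ this gives
\[
\log X=-a(z-z_M)+\frac s{1-m}\le\frac{1+\alpha s}{\alpha(1-m)} .
\]
If $\alpha s<-1$, then $X<1$ and so $\Psi<0$.

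\step3 \emph{Proof of {\rm(b)}.}
When $\Psi=0$ we have $\alpha s=p-X$. Eliminating $b$ by \eqref{logX},
\[
R=2\mu(X-1)+(m-\mu)(p-1)+\frac{p^2-X^2}{2\alpha}+\varpi\log X .
\]
In type (T1) this is concave in $X$ and is largest at $X=1$. Its value there is $(p-1)\big(m-\mu+\frac{p+1}{2\alpha}\big)\le0$. In type (T2) we have $X=-\alpha s\le1$, by assumption or by \eqref{cold}. Then $R\le(2m+\varpi)(X-1)\le0$.

\step4 \emph{Absorbing states.}
If $(U_L,U,\sigma)$ satisfies \eqref{RH}, then $b=\sigma(L-u)$. With $w=u-\sigma$,
\begin{equation}\label{Rfront}
R=(w+\mu)X-(m+\mu)-\sigma\big(\alpha(L-m)-p\big).
\end{equation}
At fixed $\sigma$, along the curve \eqref{RH},
\begin{equation}\label{dw}
\partial_wR=aX(1-w^2),\qquad\partial_wz=w+1 .
\end{equation}
Start from an absorbing state in $\VV_0$ with $\Psi\ge0$, and decrease $w$. Then $R$ increases, the state stays in $\VV_0$, and $\Psi\to-\infty$. We reach $\Psi=0$, and (b) gives (c).

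\step5 \emph{The flux along the shock curve.}
Let $U$ be the Lax state with speed $\sigma$, and let $r=L-\sigma$. Differentiating the Rankine--Hugoniot conditions gives $(\nabla f-\sigma)\,dU/d\sigma=U-U_L$. In the notation of \eqref{param},
\begin{equation}\label{k}
k(\sigma):=\frac d{d\sigma}\big[(w+\mu)X\big]=-X-\nabla X\cdot(U_L-U)=X\big(a\ell(r-\mu)-1\big).
\end{equation}
Also $X=X(U_L)e^{a\ell(c-\mu)}$. With $n=d(\ell c)/d\ell=2c-1/c$, we compute
\[
\frac{dk}{d\ell}=a^2X\ell\,(r-\mu)\Big(n-\mu+\frac{1-\mu^2}{r-\mu}\Big).
\]
The last factor decreases in $\ell$. It is positive when $w\ge\mu$, because $n-w=(rc-1)/c$ and $rc=(3-w^2)/2\ge1$. So, as a function of $r$, $k$ increases at least while $w\ge\mu$, and once it starts to decrease it keeps decreasing.

If $L=L_m$, then $R=0$ at $\sigma=0$, and $dR/d\sigma=k(\sigma)-k(0)$ by \eqref{tangent}. Hence
\begin{equation}\label{weaker}
R\le0\quad\text{for Lax states with }L=L_m\text{ and }\sigma\ge0 .
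\end{equation}

\step6 \emph{Lax states in type {\rm(T1)}.}
It remains to treat $\sigma<0$. As $r$ increases from $L$ to $2$, $R$ first decreases from $0$, and may then increase. Suppose that $R>0$ at a Lax state with $\Psi\ge0$. Follow the shock curve up to $r=2$, where $w=-1$, and then decrease $w$ as in Step 4. Along this path $R$ increases and we reach $\Psi=0$. This contradicts (b).

\step7 \emph{Lax states in type {\rm(T2)}.}
If $\sigma=0$, then $-1<w=W(L)\le m$, and $R\le0$ by \eqref{dw}.

Let $\sigma>0$. Keep $r$ and $w$ fixed and vary $L$, with $\sigma=L-r$. Then $X$ is proportional to $e^{-a(L-m)^2/2}$. If $R\ge0$ and $\sigma\ge0$, then $(w+m)X\ge2m$ by \eqref{Rfront}, and so
\[
\partial_LR=-a(L-m)(w+m)X-\alpha(L-m)-\alpha\sigma\le-a(L-m)(2m+\varpi)<0 .
\]
A positive value of $R$ would therefore stay positive as $L$ decreases, until $\sigma=0$ or $L=L_m$. This contradicts the case $\sigma=0$ or \eqref{weaker}.

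Let $\sigma<0$. By \eqref{cold}, $s\ge-1/\alpha$. Since $u$ increases with the speed along the shock curve, all Lax states with speeds in $[\sigma,0]$ satisfy $-1/\alpha\le s\le0$ and $b\le0$. For these states put $\zeta=|s|/\varpi\le1$. Then $X\ge1-as^2/2\ge1-\zeta/2$. Moreover $\ell=L-m+|s|$ and $r-m\ge L-m\ge d$. By \eqref{k},
\[
k\ge(1-\zeta/2)(1+\zeta)\,\alpha(L-m)\ge\alpha(L-m).
\]
So $dR/d\sigma\ge0$ on this range of speeds, and $R\le0$ follows from the case $\sigma=0$.
\end{proof}

\section{Proof of the main theorem}\label{proof}

Global existence is proved in Section \ref{appexist}. We will show that $U^\ep\to\bar U$ in $L^1_{\rm loc}$ off the singular shock, if there is one. Then Lemma \ref{basic}(b) and (c) give $V^\ep\to\bar V$ locally uniformly off that line, for $t>0$. The remaining assertions of Theorem \ref{main} follow from this and from the bounds in Lemma \ref{basic}(c).

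\subsection{The patterns (SS) and ($\delta$)}
We choose a state $M$, speeds $\sigma_1\le\sigma_2$, and a number $\mu\le0$. Put $m_1=u_M-\sigma_1$ and $m_2=\sigma_2-u_M$. We will use Proposition \ref{barrier} on the left with parameters $(m_1,\mu)$, in a frame moving with speed $\sigma_1$. On the right we use its mirror image with parameters $(m_2,-\mu)$, in a frame moving with speed $\sigma_2$. Both sides then involve the same entropy $X=\eta_\mu/\eta_\mu(M)$.

\smallskip\noindent\emph{Pattern {\rm(SS)}.} Let $M$ be the middle state and $\sigma_1,\sigma_2$ the shock speeds. Then $m_1+m_2>0$. By symmetry assume $m_1\le m_2$, and put $\mu=\min(m_1,0)$. The right side has type (T1). The left side has type (T1) if $m_1\ge0$, and type (T2) otherwise. In the latter case $\VV\subset\VV_0$, because $z_L>z_R=z_M-\Delta_{m_2}\ge z_M-\Delta_{-m_1}$.

\smallskip\noindent\emph{Pattern $(\delta)$.} Choose the frame in which $\sigma=0$ and $f_1(U_L)=f_1(U_R)=0$. Put $\sigma_1=\sigma_2=0$, $u_L=L$ and $u_R=-\tilde L$. Then $L,\tilde L>1$ and $g(L)+g(\tilde L)\ge0$. By symmetry assume $L\ge\tilde L$, so that $L\ge\sqrt3$. We take $u_M=\mu$ and $\theta_M=\mu^2/2$, where $\mu$ is chosen as follows.
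\begin{itemize}
\item If $\tilde L\ge\sqrt3$, let $\mu=0$. Both sides have type (T2). On $\VV$ we have $y,z\ge\frac32-\sqrt3=-\Delta_0$, as required.
\item If $\tilde L<\sqrt3$, let $\mu=-W(\tilde L)$. The right side has type (T1). The left side has type (T2), since $g(L)\ge-g(\tilde L)=g(\mu)$ gives $L\ge L_\mu$. Also $z_L>z_R=z_M-\Delta_{-\mu}$, so $\VV\subset\VV_0$.
\end{itemize}

Let $\alpha_i,p_i$ be the resulting constants, and let $Q=(u+\mu)X$. In the original variables, the functions of Section \ref{flux} are
\begin{gather*}
\Psi_1=X+\alpha_1(u-u_M)-p_1,\qquad\Psi_2=X-\alpha_2(u-u_M)-p_2,\\
R_1(U,\sigma)=Q-Q(M)+\alpha_1\big(f_1-f_1(M)\big)+(1-p_1)\sigma_1-\sigma\Psi_1,\\
R_2(U,\sigma)=Q(M)-Q+\alpha_2\big(f_1-f_1(M)\big)-(1-p_2)\sigma_2+\sigma\Psi_2 .
\end{gather*}
For $x\le x'$ define
\begin{align*}
G(t,x,x')=\int_x^{x'}X&-\alpha_1(F-F_M)(t,x)-\alpha_2(F-F_M)(t,x')\\
&+p_1(x-\sigma_1t)-p_2(x'-\sigma_2t)-(\sigma_2-\sigma_1)t ,
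\end{align*}
and define $G^\ep$ in the same way from $U^\ep$. Then $G^\ep_x=-\Psi_1(U^\ep(x))$, $G^\ep_{x'}=\Psi_2(U^\ep(x'))$, and
\begin{equation}\label{Gt}
G^\ep_t\le R_1(U^\ep(x),0)+R_2(U^\ep(x'),0)+\ep(\partial_x+\partial_{x'})^2G^\ep .
\end{equation}
Since $F=F_L$ on the left front,
\begin{equation}\label{diag}
G(t,h_1,h_1)=-(\Psi_1-\Psi_2)(U_L)\,(h_1-\sigma_1t)-(1-p_2)(\sigma_2-\sigma_1)t .
\end{equation}

\begin{lemma}\label{Glemma}
Let $\GG(t)=\max\{G(t,x,x'):h_1(t)\le x\le x'\le h_2(t)\}$. Then $\GG\le0$.
\end{lemma}
\begin{proof}
\step1 \emph{The function $\GG(t)-Ct$ is nonincreasing.}
Let $t>t_1$ and let $K$ be large. Apply \eqref{persist} to $\inf_{\zeta\ge h_1(t_1)}(F(t_1,\zeta)+K|x-\zeta|)$. For $x\le h_2(t_1)$ this infimum is attained in $[h_1(t_1),h_2(t_1)]$. For $x>h_2(t_1)$ use the mirror statement. Thus for each $x\in[h_1(t),h_2(t)]$ there is $\zeta\in[h_1(t_1),h_2(t_1)]$ with
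\[
F(t,x)\ge F(t_1,\zeta)+K|x-\zeta|-C_K(t-t_1).
\]
Let $\zeta,\zeta'$ correspond to $x\le x'$. If $\zeta\le\zeta'$, then \eqref{onesided} and the boundedness of $X$ give $G(t,x,x')\le G(t_1,\zeta,\zeta')+C(t-t_1)$. If $\zeta>\zeta'$, then $\zeta-\zeta'\le|x-\zeta|+|x'-\zeta'|$. In that case the same bound holds with both points replaced by whichever of $\zeta,\zeta'$ has the smaller value of $F(t_1,\cdot)$.

Since $\GG(0)=0$, it now suffices to prove that $\GG'(t_0)\le0$ for almost every $t_0$ with $\GG(t_0)>0$. We distinguish cases according to the position of a maximizer $(x_0,x_0')$.

\step2 \emph{The case $h_1<x_0\le x_0'<h_2$.}
By \eqref{onesided}, near the maximizer the relaxed upper limit of $G^\ep$ is at most $\GG(t_0)+\GG'(t_0)(t-t_0)+o(|t-t_0|)$, with equality at the maximizer. We use the standard stability of superdifferentials \cite{CIL}. Along a subsequence, there are local maximum points, in $\{x\le x'\}$, of $G^\ep$ minus smooth test functions. At these points the time derivatives of the test functions tend to $\GG'(t_0)$, while their spatial gradients and $\ep$ times their Hessians tend to zero. The last term in \eqref{Gt} is at most $o(1)$ there.

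If $x<x'$ at these points, then $\Psi_1(U^\ep(x))\to0$ and $\Psi_2(U^\ep(x'))\to0$. If $x=x'$, then $\Psi_1-\Psi_2\to0$ and $\Psi_2\le o(1)$. In both cases $u$ is bounded. By \eqref{Gt}, so is $\theta$, because $R_i\to-\infty$ as $\theta\to\infty$. We may thus assume that the states converge in $\VV$.

In the first case Proposition \ref{barrier}(b) gives $\GG'(t_0)\le0$. In the second case $R_1+R_2$ equals $(\alpha_1+\alpha_2)f_1$ plus a constant, so it increases when we decrease $\theta$ at fixed $u$. Decrease $\theta$ until $\Psi_1=\Psi_2=0$. At that state $X=(\alpha_2p_1+\alpha_1p_2)/(\alpha_1+\alpha_2)\le1$, and Proposition \ref{barrier}(b) applies again.

\step3 \emph{The case $x_0=h_1<x_0'$.}
These times are covered by countably many sets $\TT$ of the following kind. There are $K$ and a cutoff $0\le\chi\le1$ such that, for $t\in\TT$, $\chi=1$ on $(-\infty,h_1+1/K]$ and $\chi=0$ on $[x_0'-1/K,\infty)$. Near the maximizer we write $G=G_1(t,x)+G_2(t,x')$, where
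\[
G_1=\int_x^\infty\chi X-\int_0^t\!\!\int\chi'Q-\alpha_1(F-F_M)+p_1(x-\sigma_1t)+\big(\sigma_1-Q(M)\big)t .
\]
Maximality gives $\int_{h_1}^x\Psi_1\ge0$ for $0\le x-h_1\le1/K$. This implies \eqref{slope}, with a larger $K$. By Propositions \ref{trace} and \ref{barrier}(c), for almost every $t_0\in\TT$,
\[
\frac d{dt}G_1(t,h_1(t))\le R_1(U_+,\dot h_1)\le0 .
\]
If $x_0'=h_2$, the mirror argument applies to $G_2(t,h_2(t))$. Since $\GG\ge G(t,h_1,h_2)$ with equality at $t_0$, we get $\GG'(t_0)\le0$.

If $x_0'<h_2$, we have $G_2(t,x')\le\GG(t)-G_1(t,h_1(t))$, with equality at $(t_0,x_0')$. Also $\partial_tG^\ep_2\le R_2(U^\ep,0)+\ep\partial_{x'}^2G^\ep_2+O(\ep)$. The argument of Step 2 shows that $\GG-G_1(t,h_1)$ has nonpositive derivative at $t_0$. Again $\GG'(t_0)\le0$. The case $x_0<x_0'=h_2$ is symmetric.

\step4 \emph{The case $x_0=x_0'=h_1<h_2$.}
Move both points to the right, or only $x'$. For $x$ near $h_1$, maximality gives $\int_{h_1}^x(\Psi_1-\Psi_2)\ge0$ and $\int_{h_1}^x\Psi_2\le0$. Proposition \ref{trace} provides an admissible state with
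\[
(\Psi_1-\Psi_2)(U_+)\ge0,\qquad\Psi_2(U_+)\le0 .
\]
Since $u_+\le u_L$, also $(\Psi_1-\Psi_2)(U_L)\ge0$. By \eqref{diag}, it suffices to show that $\dot h_1\ge\sigma_1$.

Suppose not. Then $s=u_+-u_M<0$, and $b<0$ in \eqref{logX}. Hence
\begin{equation}\label{squeeze}
1-\tfrac12as^2<X(U_+)\le p_2-\alpha_2|s| .
\end{equation}
In particular $p_2>0$. So the right side has type (T1), and $\alpha_2=1/(1-\mu)$. If $\mu=0$, the second inequality gives $|s|<1$. If $\mu<0$, then $p_1=0$, and $\Psi_1\ge\Psi_2$ gives $|s|\le1/\alpha_1\le1+\mu$. In both cases $as^2\le\alpha_2|s|$, which contradicts \eqref{squeeze}.

The case $h_1<x_0=x_0'=h_2$ is symmetric. There the inequality $p_1>0$ forces $\mu=0$.

\step5 \emph{The case $h_1=h_2$.}
At this point $F_L=F_R$. For the pattern $(\delta)$ this means $h_1=0$, and $\GG=0$ by \eqref{diag}.

For the pattern (SS) this case cannot occur when $t>0$. Indeed, $V$ would jump there by $V_R-V_L=(\sigma_2-\sigma_1)t\,(v_M-v^*)$, where $(u_M,v^*)$ lies on the segment $[U_L,U_R]$. By \eqref{RH}, the linear function $v-u_Mu$ is larger at $U_L$ than at $M$, by $(L_{m_1}-m_1)L_{m_1}$. The same holds at $U_R$. So $v^*>v_M$ and the jump is negative. This is impossible, since $v^\ep\ge-C$.
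\end{proof}

We now conclude for $(\delta)$. Here $p_1=0$, $|p_2|\le1$ and $\alpha_1\ge1/(1+\mu)$. Both $u_L-u_M$ and $u_M-u_R$ exceed $1+\mu$. Hence $\Psi_1-\Psi_2$ is positive at $U_L$ and negative at $U_R$. Lemma \ref{Glemma}, \eqref{diag} and its mirror image give $h_1\ge0\ge h_2$. So $h_1=h_2=0$, and Proposition \ref{front} gives the convergence.

For (SS), let $X(U|M)=X-1-\nabla X(M)\cdot(U-M)$ be the relative entropy. By \eqref{tangent} and \eqref{k},
\[
\alpha_1(u_L-u_M)-p_1=-1-\nabla X(M)\cdot(U_L-M),
\]
and similarly on the right. The primitives $F^\ep,V^\ep$ converge to known limits outside $[h_1,h_2]$. Therefore
\[
\lim_{\delta\to0}\lim_{\ep\to0}\int_{h_1-\delta}^{h_2+\delta}X(U^\ep|M)\,dx=G(t,h_1,h_2)\le0 .
\]
Thus $U^\ep\to M$ in $L^1(h_1,h_2)$, with no concentration at the fronts. To locate the fronts, put $\tilde h_i=h_i-\sigma_it$. Conservation of $U$ gives
\[
\tilde h_1(U_L-M)-\tilde h_2(U_R-M)=0 .
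\]
The two vectors are independent, by Step 5. So $h_i=\sigma_it$, and $U^\ep\to\bar U$.

\subsection{The patterns (RR), (SR) and ($\delta$R)}

\step1 \emph{We have $F\ge\bar F$.}
For (RR), Lemma \ref{local} and the invariant region give $z^\ep\ge\bar z-o(1)$ for $t\ge\tau>0$. At a spatial minimum of $F^\ep-\bar F$ we have $u=\bar u$, hence $v\ge\bar v-o(1)$. By \eqref{primitives}, the minimum over a large interval decreases at rate $o(1)$. Let $\ep\to0$ and then $\tau\to0$.

For (SR) and ($\delta$R), choose the frame in which the shock is at rest and $f_1(U_L)=0$. Let $M$ be the state behind it, with $u_M=m$, and let $L=u_L$. Then $L=L_m$ for (SR), while $m=-1$ and $L\ge2$ for ($\delta$R). In both cases $z\ge z_M=z_R$ on $\VV$. Put
\[
\GG(t)=\max_{x\ge h_1(t)}\big(mx-F(t,x)\big).
\]
Since $u_R\ge m$, the maximum exists and $\GG(0)=0$. By \eqref{persist}, $\GG-Ct$ is nonincreasing.

If the maximum is attained at some $x>h_1$, we argue as in Step 2 of Lemma \ref{Glemma}. The contact state has $u=m$, hence $f_1\le0$, and so $\GG'\le0$. If it is attained at $h_1$, Proposition \ref{trace} gives an admissible state with $u_+\ge m$. Admissible states with negative speed have $u<m$. So $\dot h_1\ge0$, and $\GG'=-(L-m)\dot h_1\le0$. Hence $\GG\le0$, and in particular $h_1\ge0$.

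Thus $F=\bar F$ for $x\le0$. Let $P$ be a state of the closed 2-rarefaction fan. Then $F_P(t,0)\le0=F(t,0)$, and $F_P\le F$ at $t=0$ for $x\ge0$. Also $f_1\le f_1(P)$ on $\VV\cap\{u=u_P\}$. The minimum principle gives $F\ge F_P$ for $x\ge0$. Finally, $\bar F=\max_PF_P$ for $x\ge0$.

\step2 \emph{An integral inequality.}
Put $D(t,\xi)=(F-\bar F)(t,\xi t)/t\ge0$. It vanishes for large $|\xi|$. Let the measure $\mathfrak e\ge D_\xi^2$ be a weak limit of $(u^\ep-\bar u)^2$ in the variables $(t,\xi)$. In the first equation of \eqref{primitives}, write
\[
u^2-\bar u^2=(u-\bar u)^2+2\bar u\,(F^\ep-\bar F)_x
\]
and integrate by parts. Since $d\bar u\le d\xi$ as measures, we obtain
\begin{equation}\label{integral}
t\,\partial_t\int_\kappa^\infty D\,d\xi\le-\frac{(V-\bar V)(t,\kappa t)}t+\big(2\bar u(\kappa)-\kappa\big)D(t,\kappa)-\int_\kappa^\infty\mathfrak e
\end{equation}
in the sense of distributions in $(t,\kappa)$. For ($\delta$R) we only use this for $\kappa>0$.

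We also use the following fact. If $I\ge0$ is continuous on $(0,\infty)$ and its upper right derivative satisfies $tI'\le c_0-c_1I^2$, with $c_0\ge0$ and $c_1>0$, then $c_1I^2\le c_0$. Otherwise $I$ would blow up backward at a positive time.

\step3 \emph{Conclusion for {\rm(RR)} and {\rm(SR)}.}
Take $\kappa$ very negative and put $I=\int D\,d\xi$. By Poincar\'e's inequality, $tI'\le-\int\mathfrak e\le-c_1I^2$. So $D=0$ and $\mathfrak e=0$. Thus $u^\ep\to\bar u$ in $L^2_{\rm loc}$, and by \eqref{primitives} $v^\ep\to\bar v$ in distributions. Now
\begin{equation}\label{strong}
v-\bar v-(\bar u-1)(u-\bar u)=z-\bar z+\tfrac12(u-\bar u)^2 .
\end{equation}
The right side is at least $-o(1)$, everywhere for (RR), and on $\{x>0\}$ for (SR). So $v^\ep\to\bar v$ in $L^1_{\rm loc}$ there. For (SR), the region $x<0$ is covered by Proposition \ref{front}. There is no concentration at $x=0$, since $v^\ep\ge-C$ and $v^\ep\to\bar v$ in distributions.

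\step4 \emph{The right front for $(\delta${\rm R}$)$.}
We have $F\ge\bar F\ge F_R$ on $[0,h_2]$, with equality at $h_2$. Apply the mirror image of \eqref{persist} to $F_R(t_1,x)+K(x-h_2(t_1))$, with $K$ large. It shows that $h_2$ is Lipschitz. At almost every time with $h_2>0$, the mirror image of Proposition \ref{trace} gives a left trace with $u\le u_R$. This forces $\dot h_2=\lambda_2(U_R)$. Since $\lambda_2(U_R)\ge0$, we get $h_2=\lambda_2(U_R)t$.

Suppose now that $U^\ep\to\bar U$ in $L^1_{\rm loc}$ on $\{x>\xi_0t\}$, where $0<\xi_0\le\lambda_2(U_R)$. We will prove the same on $\{x>\xi_1t\}$, where $\xi_1=(\xi_0-\frac12)_+$. Since $h_1\ge0$, finitely many repetitions complete the proof.

Change the frame so that $\xi_1=0$ and $(\bar u,\bar\theta)=(-1,\frac12)$ at $\xi=0+$. Then $\xi_0\le\frac12$ and $z\ge-\frac12$ on $\VV$. The condition $L\ge2$ gives $y_L\ge0$. By Lemma \ref{local}, $y^\ep\ge-o(1)$ for $x\le\frac34t$. For $0<x\le\xi_0t$ we have
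\[
\bar u=\frac xt-1,\qquad\bar F=\frac{x^2}{2t}-x,\qquad\bar V\le x-\frac23t ,
\]
and $\bar V\ge-x-\frac23t$ for all $x>0$.

\step5 \emph{On the set where $0<x<\frac58t$ and $F<2x$,}
\begin{equation}\label{noleak}
V\ge-x-\tfrac23t .
\end{equation}
This prevents the Dirac mass from leaking into the fan. On $\{t\ge\tau,\ 0\le x\le\frac58t\}$ put
\[
\Phi=\frac1N\log\Big(e^{N(F^\ep-2x)}+e^{N(V^\ep+x+2t/3)}\Big).
\]
On the parabolic boundary $\Phi\ge-C\tau-o(1)$. Indeed $F\ge0$ at $x=0$, and $V^\ep\to\bar V$ uniformly near $x=\frac58t$.

At an interior spatial minimum, $(1-\vartheta)(u-2)+\vartheta(v+1)=0$, where $\vartheta$ stays in a compact subset of $(0,1)$ as $\ep\to0$. Since $v+1\ge(u-1)^2/2$ on $\VV$, the state lies in a compact set and $u\le2$. By \eqref{primitives},
\[
\Phi_t\ge\frac{(v+1)(v-u^2)+\frac13(2-u)^2(1+u)^2}{v+3-u}-O(\ep).
\]
If $0\le u\le2$, then $v\ge u+u^2/2-o(1)\ge u^2-o(1)$, so the numerator is at least $-o(1)$. If $u<0$, the numerator increases in $v$ on $\{z\ge-\frac12\}$. Its value on $z=-\frac12$ is
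\[
(1+u)^2\big(\tfrac13(2-u)^2-\tfrac14(1-u)^2\big)\ge0 .
\]
So $\Phi\ge-C\tau-o(1)$ throughout. Let $\ep\to0$, $\tau\to0$ and $N\to\infty$ to obtain \eqref{noleak}.

\step6 \emph{Conclusion for $(\delta${\rm R}$)$.}
Let $D^\sharp(\xi)=2\xi-\xi^2/2$, which is the value of $D$ when $F=x$. For $0<\delta<\xi_0$ put
\[
I_\delta(t)=\min_{\delta\le\kappa\le\xi_0}\Big(\int_\delta^\kappa D^\sharp\,d\xi+\int_\kappa^{\xi_0}D\,d\xi\Big).
\]
Let $\kappa$ be a minimizer. Since $D(t,\xi_0)=0$, we have $\kappa<\xi_0$ and $D(t,\kappa)\le D^\sharp(\kappa)$, with equality unless $\kappa=\delta$. In particular $F<2x$ near $(t,\kappa t)$. By \eqref{noleak}, the first two terms on the right of \eqref{integral} are bounded near this point by the continuous function $2\kappa-(2-\kappa)D$. Its value at the minimizer is negative if $D=D^\sharp$, and is at most $2\delta$ otherwise.

Since $D^\sharp$ is increasing,
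\[
I_\delta\le\tfrac12\max_{[\kappa,\xi_0]}D,\qquad\int_\kappa^{\xi_0}D_\xi^2\,d\xi\ge2\Big(\max_{[\kappa,\xi_0]}D\Big)^2 .
\]
Keeping $\kappa$ fixed for slightly later times, we find that the upper right derivative satisfies $tI_\delta'\le2\delta-8I_\delta^2$. Hence $I_\delta\le\sqrt\delta/2$. As $\delta\to0$, this forces $\kappa\to0$ and $D=0$ for $\xi>0$.

Now \eqref{integral} and \eqref{noleak} give $\int_\kappa^\infty\mathfrak e\le2\kappa$ for small $\kappa>0$. So $\mathfrak e=0$ for $\xi>0$. As in Step 3, \eqref{primitives} and \eqref{strong} give $U^\ep\to\bar U$ in $L^1_{\rm loc}$ on $\{x>0\}$. This proves Theorem \ref{main}. \qed

\section{Appendix}

\subsection{Global existence}\label{appexist}
By scaling, take $\ep=1$. Duhamel's formula gives a unique local bounded solution. It is smooth for $t>0$, tends exponentially to $U_L$ and $U_R$ as $x\to\mp\infty$, and can be continued as long as it is bounded. By \eqref{yz} it lies in $\VV$.

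Let $T$ be less than the time of existence. The proof of Lemma \ref{basic}(a) applies on $[0,T]$ and gives
\[
\int_x^{x+1}(u^2+|v|)\le B:=C(1+T)\qquad\text{for all }x.
\]
Let $N=1+\sup_{[0,T]\times\R}(|u|+|v|^{1/2})$, and let $\tau=\delta^2/N^2$ with $\delta$ small. For $t\ge\tau$, Duhamel's formula on $[t-\tau,t]$ gives
\[
|u|\le C\tau^{-1/4}B^{1/2}+C\tau^{1/2}N^2,\qquad|v|\le C\tau^{-1/2}B+C\tau^{1/2}N^3 .
\]
For $t<\tau$ we start from the bounded initial data instead. Hence $N\le C+C(BN/\delta)^{1/2}+C\sqrt\delta\,N$. For small $\delta$ this gives $N\le C(1+T)$. So the solution is global.

\subsection{Proof of Lemma \ref{local}}\label{applocal}
Fix $0<\delta<1$ and $\tau>0$. Put $\xi=x/(t+\tau)$ and $l=\delta\log(1+t/\tau)-N$. Define
\[
Y=\min(y_L,\ l-\xi,\ z_R+2-2\delta-2\xi),\qquad Z=\min(z_R,\ l+\xi,\ y_L+2-2\delta+2\xi).
\]
We claim that $Y_t+\hat\lambda_2Y_x\le0$ almost everywhere, where $\hat\lambda_2=1+(Z-Y)/2$. Where $Y=l-\xi$, we have $Z\ge l+\xi-2+2\delta$, so $\hat\lambda_2\ge\xi+\delta$, which is what is needed. Where $Y$ equals the third expression, we have $Z=z_R$, so $\hat\lambda_2\ge\xi$, which again suffices. The mirror inequality holds for $Z$. After mollification, both inequalities hold up to an arbitrarily small error.

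If $N$ is large, then at $t=0$ we have $Y\le\min(y_L,y_R)$ for $x\ge-\tau$. So $Y\le y^\ep$ initially, and likewise $Z\le z^\ep$. Consider a positive spatial maximum of $\max(Y-y^\ep,Z-z^\ep)$, attained by the first function, say. There $y^\ep_x=Y_x\le0$ and $\lambda_2(U^\ep)\ge\hat\lambda_2$. By \eqref{yz}, the maximum grows at most at the rate of the mollification error plus $O(\ep)$. Hence $y^\ep\ge Y-o(1)$ and $z^\ep\ge Z-o(1)$. Let $\tau\to0$ and then $\delta\to0$. \qed

\subsection{Proof of Lemma \ref{liouville}}\label{appliouville}
We build entropies supported on one side of a level set of a Riemann invariant, like those of Perthame and Tzavaras \cite{PT}, but bounded on $\VV$. Stream functions of such entropies are also used in \cite{Tal}.

\step1 \emph{Complex entropies.}
Put $Y=(y-\min_\VV y)/4$ and $Z=(z-\min_\VV z)/4$. With $\mu=(\omega-1)/(\omega+1)$, the pair $(\eta_\mu,q_\mu)$ is a constant multiple of
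\[
B_\omega=(1,u+\mu)\,e^{-(1+\omega)Y-(1+1/\omega)Z}.
\]
We set $B_\omega=0$ at $U=\infty$. On the connected open set $\{\operatorname{Re}\omega>-1,\ \operatorname{Re}(1/\omega)>-1\}$, this field is holomorphic in $\omega$ and locally uniformly bounded. By analytic continuation in \eqref{halfflux}, it is divergence free with some flux $c(\omega)$.

Suppose first that $c\equiv0$. For $0<\mu<1$,
\[
q_\mu-q_{-\mu}=2e^{-a\theta}\big(u\sinh(a\mu u)+\mu\cosh(a\mu u)\big)>0\quad\text{on }\VV .
\]
By \eqref{halfflux}, the integral of this function over $\R\times(0,N)$ is at most $CN^2$. So suitable time translates of $U$ tend to $\infty$ in measure, and the lemma holds with $U_+=\infty$. From now on assume that $c\not\equiv0$.

For $k\in\R$ put
\[
B_k^-=\frac1{2\pi i}\int_{\operatorname{Re}\omega=1}e^{k\omega}\frac{(1+\omega)^2}{\omega^4}B_\omega\,d\omega,\qquad
B_k^0=\frac1{2\pi i}\oint_{|\omega|=1}e^{k\omega}\frac{(1+\omega)^2}{\omega^4}B_\omega\,d\omega ,
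\]
and $B_k^+=B_k^0-B_k^-$. On the unit circle, the exponential in $B_\omega$ has modulus $e^{-|1+\omega|^2(Y+Z)/2}$. Also $|u|\le C+2(Y+Z)$. So the factor $(1+\omega)^2$ makes the second integrand uniformly bounded. Hence $B_k^-$, $B_k^0$, $B_k^+$ are bounded and divergence free, with fluxes $c_k^-$, $c_k^0$, $c_k^+$. The function $k\mapsto c_k^0$ is entire. Closing the vertical contour to the right or to the left shows that
\[
B_k^-=0\text{ where }Y\ge k,\qquad B_k^+=0\text{ where }Y\le k .
\]
For real $\omega>1$, Cauchy's formula gives
\begin{equation}\label{laplace}
\int_0^\infty e^{-k\omega}B_k^-\,dk=\frac{(1+\omega)^2}{\omega^4}B_\omega .
\end{equation}

\step2 \emph{Two positivity properties.}
Let $\nu$ be a finite positive measure on $\VV$. We denote first components by a subscript $1$.

(P$-$) If $\int B^-_{k,1}\,d\nu=0$ for all $k\le k_0$, then $\nu(Y<k_0)=0$. Indeed, $|B_k^-|\le Ce^k$, so \eqref{laplace} gives $\int e^{-(1+\omega)Y-2Z}d\nu=O(\omega^2e^{-k_0\omega})$ as $\omega\to\infty$.

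(P$+$) If $\int B^+_{k,1}\,d\nu=0$ for all $k\ge k_0$, then $\nu(Y>k_0)=0$. Indeed, computing the residue at $0$ gives $B^+_{k,1}=-e^{-k}\partial_k^2b_k$, where
\[
b_k=e^{-(Y-k)-Z}\sum_{j\ge0}\frac{Z^j\,(Y-k)_+^{j+3}}{j!\,(j+3)!}\in[0,1].
\]
So $\int b_k\,d\nu$ is affine for $k\ge k_0$. It tends to zero as $k\to\infty$, and hence vanishes.

\step3 \emph{Fields with disjoint supports.}
Let $B$ and $B^j$, $j\in\mathbb N$, be bounded and divergence free, with fluxes $c\ne0$ and $c^j$. Assume that $|B||B^j|=0$ almost everywhere. We claim that every $c^j$ is zero, and that for almost every $t$ there is $x>0$ with
\begin{equation}\label{disjoint}
\int_0^xB_1^j(t,x')\,dx'=0\qquad\text{for all }j.
\end{equation}

Let $P$ and $P^j$ be the Lipschitz stream functions, with $(P_x,-P_t)=B$ and $P(t,0)=-ct$, and likewise for $P^j$. The functions $\Theta_j=P^j-(c^j/c)P$ vanish on the boundary and satisfy $B\cdot\nabla\Theta_j=0$. So does the Lipschitz function $\Theta=\sum\epsilon_j|\Theta_j|$, for suitable $\epsilon_j>0$. Use $\varphi e^{-N\Theta}$ in \eqref{halfflux}, and let $N\to\infty$. With $S=\{\Theta=0\}$, we find that $\mathbf 1_SB$ is divergence free with flux $c$. In particular it is not zero.

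Almost everywhere on $S$ we have $\nabla\Theta_j=0$, that is, $B^j=(c^j/c)B$. Since the supports are disjoint, $c^j=0$. Hence $P^j=0$ on $S$. Let $\TT$ be the set of $t$ such that $(t,x)\in S$ for some $x>0$. By \eqref{halfflux} for $\mathbf 1_SB$, we have $|c||I|\le\|B\|_\infty|\TT\cap I|$ for every interval $I$. So $\TT$ has full measure, which proves \eqref{disjoint}.

\step4 \emph{Conclusion.}
By \eqref{laplace}, $k_*=\inf\{k:c_k^-\ne0\}$ is finite and nonnegative. Fix $\delta>0$, and choose $k<k_*+\delta$ with $c_k^-\ne0$. Apply Step 3 to $B_k^-$ and the fields $B_{k'}^+$, where $k'-k$ is rational and nonnegative. By (P$+$), for almost every $t$ we have $Y\le k_*+\delta$ or $U=\infty$, for almost every small $x>0$.

Step 3 also gives $c_k^+=0$, so $c_k^0\ne0$. Since $c^0$ is entire, there is $k\in(k_*-\delta,k_*)$ with $c_k^+=c_k^0\ne0$. Apply Step 3 to $B_k^+$ and the fields $B^-_{k'}$, $k'\le k$. By (P$-$), $Y\ge k_*-\delta$ or $U=\infty$, in the same sense.

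The same argument applies to $Z$, with $\omega$ replaced by $1/\omega$. So there is $U_+\in\VV$ such that, for almost every $t$, the distance from $U(t,x)$ to $\{U_+,\infty\}$ tends essentially to zero as $x\to0$. By Egorov's theorem and Lemma \ref{compact}, a blow-up of $U$ at a suitable boundary point takes only the values $U_+$ and $\infty$. In this blow-up, the indicator function of $\{U=U_+\}$ is transported with each of the speeds $u_++\mu$. It is therefore constant. It is not zero, because $c\not\equiv0$. So the blow-up equals $U_+$, and $c_\mu=q_\mu(U_+)$. \qed

\end{document}
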